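# Stable travelling pulses of finite amplitude near the singular points of a deformable discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing Salerno lattice on a background close to the singular amplitude at which the chain decouples. Konotop and Salerno found by a formal expansion that small excitations of such a background obey the Toda equation. We prove that the Toda solitons persist as exact, radiationless travelling waves and form the beginning of a smooth branch that extends to finite amplitude. The result holds for every value of the deformation parameter, and we obtain the shape and speed of the pulses with error bounds. On modulationally stable backgrounds the pulses, dark or bright, are proved to be orbitally and asymptotically stable in the energy space. Finite-amplitude pulses of both kinds also exist at the critical deformation, where the Toda reduction degenerates.

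## I. Introduction

The deformable discrete nonlinear Schrödinger equation

$$
i\dot q_n+(1-\epsilon|q_n|^2)(q_{n-1}+q_{n+1}-2q_n)+2(\rho^2-|q_n|^2)q_n=0,\qquad 0<\epsilon\le1, \tag{1}
$$

is the defocusing form of Salerno's model [1]. It is the integrable Ablowitz–Ladik (AL) lattice at $\epsilon=1$ and tends to the cubic on-site lattice as $\epsilon\to0$. A site with $\epsilon|q_n|^2=1$ does not respond to its neighbours and is called a singular point.

Konotop and Salerno [2] solved the motion of one site between two singular points. They also reduced (1) formally, at small amplitude, to the Toda lattice near the singular level and to the Korteweg–de Vries (KdV) equation away from it. Near that level their expansion and simulations indicate stable dark pulses on the in-phase background. On the out-of-phase background they indicate dark pulses for $\epsilon>1/2$, bright pulses for $\epsilon<1/2$, and spreading at $\epsilon=1/2$. An expansion of this kind does not decide whether the pulses radiate or whether they are stable for all time.

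Shock waves and further long-wave reductions were studied in [3]. Exact moving dark solitons are well known in the AL case [4], and standing dark solitons of the cubic lattice are analysed in [5]. On zero background, moving pulses of the Salerno model have been studied numerically and by exponential asymptotics, and they generally carry oscillating tails [6]. We know of no earlier existence or stability proof for moving pulses of (1) near the singular level when $\epsilon<1$.

Here we give such a proof and remove the restriction to small amplitude. A phase jump on one bond drives the next site away from the singular level. That site makes the aperiodic excursion found in [2] and hands the jump to the next bond. If $w=1-\epsilon\rho^2$ is small, a finite jump therefore travels at a speed of order $1/|\ln|w||$. Sound travels at a speed of order $|w|^{1/2}$, so the pulse outruns all linear waves.

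The closest rigorous work concerns Fermi–Pasta–Ulam (FPU) chains. We use the weighted spaces of Friesecke and Pego [7], the linear stability theorem of Mizumachi and Pego for Toda solitons [8], and Mizumachi's method for the energy space [9]. The reduction of a fast wave to the motion of one site is analogous to the high-energy FPU limit [10,11]. Equation (1) is not an FPU chain, so the theorem of [8] is the only one of these results that we import.

Section II describes the one-site orbit and states the results. Section III constructs the finite-amplitude pulses and finds their spectrum. Section IV joins them to the Toda solitons, and Section V proves nonlinear stability.

## II. One-site dynamics and the main results

Put $w=1-\epsilon\rho^2$, $g=\epsilon^{-1}-1$ and $q_n=\epsilon^{-1/2}u_ne^{-2iwt/\epsilon}$. Then

$$
\dot u_n=i(1-|u_n|^2)(u_{n-1}+u_{n+1}+2gu_n). \tag{2}
$$

The backgrounds are $u_n=\sqrt{1-w}\,e^{-ikn+2iwGt}$, where $G=g+\cos k$. The substitution $u_n\to(-1)^n\bar u_n$ changes $(g,k)$ into $(-g,\pi-k)$. We therefore allow any real $g$ and assume $|k|<\pi/2$. This covers the whole Brillouin zone except $k=\pm\pi/2$.

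### A. The one-site orbit

For $0<h<\pi-2k$ define

$$
C=\cos(k+h/2),\quad s=\sin(h/2),\quad D=C+g\cos(h/2),\quad E=\sqrt{D^2+g^2s^2}.
$$

Place singular points $u_{\mp1}=e^{\pm i(k+h/2)}$ on the two sides of $u=u_0=\zeta+i\xi$. With $W=1-|u|^2$,

$$
\dot u=2iW(C+gu). \tag{3}
$$

At the equilibrium $u=e^{-ih/2}$ an extra phase $h$ sits on the left bond. At $u=e^{ih/2}$ it sits on the right bond.

Equation (3) conserves $g|u|^2+2C\zeta$. On the level set through these equilibria,

$$
\zeta=\cos\frac h2+\frac{gW}{2C},\qquad \dot W=-4CW\xi,\qquad \xi^2=s^2-\frac{DW}{C}-\frac{g^2W^2}{4C^2}.
$$

Integration gives the orbit from $e^{-ih/2}$ to $e^{ih/2}$:

$$
W(t)=\frac{2Cs^2}{D+\mu E\cosh(4Cst)}. \tag{4}
$$

Here $\mu=1$ gives the dark arc inside the unit circle, and $\mu=-1$ gives the bright arc outside it (if $g\ne0$).

We call a sign $\mu$ and a compact interval $I\subset[0,\pi-2k)$ **admissible** if:

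- for $\mu=1$, $G+\cos(k+h)>0$ on $I$, while for $\mu=-1$, $g<0$;
- $\mu G>0$ in case $0\in I$.

The orbit meets the real axis only at $t=0$. The point $m=u(0)$ is a root of $gx^2+2Cx-g-2C\cos(h/2)$. This polynomial is negative at $-1$, positive at $1$, and equal to $-G-\cos(k+h)$ at $0$. The first condition therefore gives $m>0$, and the sign of the slope at the root gives $C+gm=\mu E$. The second condition keeps $\mu D+E$ positive at $h=0$.

By (3), the argument of $C+gu$ changes at the rate $2gW$. Hence

$$
\int_{-\infty}^\infty gW\,dt=\alpha,\qquad \alpha=\operatorname{Arg}\big[\mu(C+ge^{ih/2})\big]\in(-\pi,\pi). \tag{5}
$$

### B. Results

For $w\ne0$ we use the gauge-invariant variables $U_n=(y_n,p_n)$ defined by

$$
u_n=A_ne^{i\phi_n},\qquad A_n^2=1-we^{y_n},\qquad \phi_n-\phi_{n+1}=k+p_n. \tag{6}
$$

Let $\mathcal E_n=\mathcal E(y_n,y_{n+1},p_n)$ be the function

$$
-A_nA_{n+1}\cos(k+p_n)+\tfrac12gw(e^{y_n}+e^{y_{n+1}})
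$$

minus its first-order Taylor polynomial at the origin, and let $H=\sum_n\mathcal E_n$. Equation (2) becomes

$$
\dot y_n=2(H_{p_{n-1}}-H_{p_n}),\qquad \dot p_n=2(H_{y_n}-H_{y_{n+1}}), \tag{7}
$$

together with $\dot\phi_n=2wG+2H_{y_n}$. We write (7) as $\dot U=F(U)$ and denote its flow by $\Psi_t$. It conserves $H$, and its energy space is $\ell^2$.

Put $\delta=|w|/h^2$. The symbol $\tilde O(x)$ denotes a quantity bounded by $K|\ln\delta|^Kx$ for small $\delta$, with $K$ independent of $\delta$ and of $h\in I$. When $wG>0$ we define $\kappa>0$ and the leading-order sound speed $c_s$ by

$$
\sinh^2\kappa=\frac{\cos k}{4|G|\delta},\qquad c_s=2\sqrt{wG\cos k}.
$$

**Theorem 1.** *Fix $g$, $k$, an admissible pair $(\mu,I)$ and any $\eta>0$. There is $w_0>0$ such that, for $0<\mu w<w_0$ and every $h\in I$ with $h\ge\eta|w|^{1/2}$, equation (2) has an exact solution*

$$
u_n(t)=e^{-ikn+2iwGt}Q_h(n-c_ht),\qquad c_h>0. \tag{8}
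$$

*The profile has no zeros and tends exponentially to $\sqrt{1-w}\,e^{\mp ih/2}$ at $\pm\infty$. Profile and speed depend smoothly on $h$ and have the following asymptotics.*

*(a) For small $\delta$, uniformly in $h$,*

$$
\frac{4Cs}{c_h}=\ln\frac{4Cs^2}{E|w|}-\alpha\tan\Big(k+\frac h2\Big)+\tilde O(\delta^{1/2}), \tag{9}
$$

*and $1-|u_0(t)|^2=W(t)[1+\tilde O(\delta^{1/2})]$ for $|c_ht|\le1/2$.*

*(b) If $0\in I$ and $w\to0$ with $\delta$ in a compact subset of $(0,\eta^{-2}]$, then*

$$
\frac{1-|Q_h(x)|^2}{w}=1+\frac{\sinh^2\kappa}{\cosh^2\kappa x}+O(h),\qquad \frac{c_h}{c_s}=\frac{\sinh\kappa}{\kappa}+O(h). \tag{10}
$$

Thus the Toda regime of [2] is the part $h=O(|w|^{1/2})$ of the branch. For fixed $h>0$, the amplitude of the pulse stays finite as $w\to0$.

Write $\mathcal U_h(n-c_ht)$ for the wave (8) in the variables (6).

**Theorem 2.** *Suppose also that $\mu G>0$, and take $w_0$ sufficiently small. Fix any wave of Theorem 1, with jump $h_*$. If $d=\|U(0)-\mathcal U_{h_*}(\cdot-x_0)\|_{\ell^2}$ is small enough, the solution exists for all $t\ge0$. There are $h_+$ and a continuous function $x(t)$ such that $x(t)/t\to c_{h_+}$ and*

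$$
\begin{gathered}
|h_+-h_*|+\sup_{t\ge0}\|U(t)-\mathcal U_{h_*}(\cdot-x(t))\|_{\ell^2}\le Kd,\\
\lim_{t\to\infty}\|U(t)-\mathcal U_{h_+}(\cdot-x(t))\|_{\ell^2(n\ge\bar ct)}=0,
\end{gathered} \tag{11}
$$

*where $\bar c=(c_s+c_{h_*})/2$. The constant $K$ and the threshold for $d$ depend on the wave.*

The condition $\mu G>0$ says that the two long-wave speeds of the background are real and distinct.

### C. Conventions for the proofs

If $\mu G>0$, let $\kappa_0$ be the value of $\kappa$ at $\delta=\eta^{-2}$. Fix $\nu\in(0,1)$ and $a>0$ with

$$
1+4\nu<\frac{\sinh\kappa_0}{\kappa_0},\qquad 3a<2\kappa_0,\qquad e^{2a}<1+\frac\nu4. \tag{12}
$$

Otherwise take $a=1$.

Let $\|\cdot\|$ be the $\ell^2$ norm, and put

$$
\|v\|_+=\|e^{an}v\|,\qquad \|v\|_-=\|e^{-a|n|}v\|,\qquad \|v\|_Y=\|e^{2a|n|}v\|.
$$

The corresponding spaces are $X_+$, $X_-$ and $Y$. A matrix of fixed bandwidth acts on each of them with norm at most a constant times the supremum of its entries. All the Jacobians of vector fields below are of this type.

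Let $(SU)_n=U_{n-1}$. A travelling wave is a state $U_h\in Y$ with $S^{-1}\Psi_{T_h}(U_h)=U_h$, where $T_h=1/c_h$. We normalize it by $\sum p_n=h$. Setting

$$
\phi_n=-kn+2wGt-h/2+\sum_{l\ge n}p_l
$$

then recovers (8). The monodromy operator of the wave is $M=S^{-1}\,\mathrm d\Psi_{T_h}(U_h)$, acting on $X_+$. Changing the initial time or rescaling the variables only conjugates $M$.

**Lemma 1.** *Let $U_h$ be a smooth family of such waves. Suppose the spectrum of $M$ splits into a compact subset of the open unit disc and a disjoint part whose Riesz projection has rank two. Then:*

> **(S)** *The second part is $\{1\}$, and its spectral subspace is spanned by $\dot U_h=F(U_h)$ and $\partial_hU_h$.*

*Proof.* Differentiating the travelling-wave relation gives

$$
M\dot U_h=\dot U_h,\qquad M\partial_hU_h=\partial_hU_h-(\partial_hT_h)\dot U_h. \tag{13}
$$

The $p$-components of $\partial_hU_h$ sum to $1$, while those of $\dot U_h\ne0$ sum to $0$. The two vectors are therefore independent and fill the spectral subspace. ∎

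## III. Pulses of finite amplitude

### A. Comparison with a chain of singular points

Put $p_n=hP_n$, $\tau=2ht$, $B_n=\delta e^{y_n}$ and $Z=(y,P)$. With a prime denoting $d/d\tau$, system (7) becomes $Z'=f(Z)$, namely

$$
y_n'=J_{n-1}-J_n,\qquad P_n'=\Omega_n-\Omega_{n+1}, \tag{14}
$$

where $A_n=(1-\mu h^2B_n)^{1/2}$ and

$$
J_n=\frac{A_nA_{n+1}\sin(k+hP_n)-\sin k}{h},
$$

$$
\Omega_n=\mu B_n\Big[g+\frac{A_{n+1}\cos(k+hP_n)+A_{n-1}\cos(k+hP_{n-1})}{2A_n}\Big].
$$

These functions are analytic also at $h=0$. We treat $h\in I$ and $\delta$ as independent parameters. In this section $\delta\le\delta_0$ is small, and all estimates are uniform in $h\in I$.

Define the *frozen* field $\bar f$ by setting $B_n=0$ for all $n\ne0$. It does not depend on $y_n$ for $n\ne0$, and it keeps $P_n$ constant for $n\ne-1,0$. The variables $(y_0,P_{-1},P_0)$ form a closed system, which is the one-site problem. The orbit (4) gives the frozen solution $\bar Z$ with

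$$
\begin{gathered}
\delta e^{\bar y_0}=b(\tau)=\frac{2C(s/h)^2}{\mu D+E\cosh\lambda\tau},\qquad \lambda=\frac{2Cs}{h}=\frac{\sin(k+h)-\sin k}{h},\\
\bar P_0=1-\bar P_{-1}=\frac12+\frac{\arg u}{h},\qquad \bar y_1(\tau)=\bar y_{-1}(-\tau)=\int_{-\infty}^\tau J_0\,d\tau,
\end{gathered} \tag{15}
$$

and all other components zero. At $h=0$ we take limits. By admissibility, $\lambda$, $E$, $\mu D+E$ and $|u|$ are bounded above and bounded away from zero.

As $\tau\to+\infty$, $b$ and $\Omega_0$ are $O(e^{-\lambda\tau})$. So, in turn, are $\bar P_{-1}=\int_\tau^\infty\Omega_0$, $J_{-1}$, $J_0-\lambda$ and $\bar y_{-1}$. In the original time,

$$
\frac{d\bar y_1}{dt}=2\operatorname{Im}(ue^{i(k+h/2)})-2\sin k=2C(\xi+s)+gW\tan(k+h/2).
$$

Integrate this over $[-t,t]$, using (5) and the fact that $\xi$ is odd. With errors $O(e^{-\lambda\tau})$ we obtain

$$
\bar y_1\simeq\lambda\tau+\alpha\tan\Big(k+\frac h2\Big),\quad \bar y_0\simeq\ln\frac{4C(s/h)^2}{E\delta}-\lambda\tau,\quad \bar Z'\simeq\lambda(e_1-e_0), \tag{16}
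$$

where $e_n$ is the unit vector of the coordinate $y_n$. Likewise $\bar Z'\simeq\lambda(e_0-e_{-1})$ as $\tau\to-\infty$.

The first two expressions in (16) agree at $\tau=\bar\theta$, where

$$
2\lambda\bar\theta=\ln\frac{4C(s/h)^2}{E\delta}-\alpha\tan\Big(k+\frac h2\Big). \tag{17}
$$

Note that $e^{-\lambda\bar\theta}$ is comparable to $\delta^{1/2}$.

**Lemma 2.** *For $|\tau|,|\tau_1|\le\bar\theta+1$, the propagator $\bar\Phi(\tau,\tau_1)$ of the frozen system linearized about $\bar Z$ is $\tilde O(1)$. If $r=\|Z(0)-\bar Z(0)\|_Y\le\delta^{2/5}$, the solution of (14) exists on this interval. It and its linearized propagator $\Phi$ satisfy*

$$
\|Z-\bar Z\|_Y+\|\Phi-\bar\Phi\|=\tilde O(r+\delta^{1/2}).
$$

*The operator bounds hold on both $Y$ and $X_+$.*

*Proof.* For $\pm\tau\ge0$ we have $\mathrm d\bar f(\bar Z)=N_\pm+O(e^{-\lambda|\tau|})$. Every derivative of $\Omega_0$, and every derivative with respect to $y_0$, contains a factor $B_0$. Hence $N_\pm$ only maps $P$-components to $y$-components, and $N_\pm^2=0$.

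The operator $e^{-N_\pm\tau}\bar\Phi(\tau,0)$ thus solves a linear equation with coefficient $O((1+|\tau|)^2e^{-\lambda|\tau|})$, which is integrable. This operator and its inverse are bounded. It follows that

$$
\|\bar\Phi(\tau,\tau_1)\|\le K(1+|\tau|)(1+|\tau_1|).
$$

Consider a tube of fixed small $Y$-radius around $\bar Z$. By (16) and (17), $B_n=O(\delta^{1/2})$ there for every $n\ne0$. The components of $f-\bar f$ and their first derivatives are therefore $O(\delta^{1/2})$. The components with $|n|\ge4$ vanish at $Z=0$, so $\|f-\bar f\|_Y=O(\delta^{1/2})$. The second derivatives of $\bar f$ are bounded in the tube.

With $L=|\ln\delta|$ and $\Delta=\sup\|Z-\bar Z\|_Y$, Duhamel's formula gives

$$
\Delta\le KL^2r+KL^3(\delta^{1/2}+\Delta^2).
$$

A continuity argument proves the bound on $\Delta$. Then $\mathrm df(Z)-\mathrm d\bar f(\bar Z)=O(\delta^{1/2}+\Delta)$, and a second use of Duhamel's formula proves the bound on $\Phi$. ∎

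The frozen system conserves $P_{-1}+P_0$ and the energy

$$
\mu gB_0-h^{-2}A_0[\cos(k+hP_{-1})+\cos(k+hP_0)]-h^{-1}(P_{-1}+P_0)\sin k.
$$

Consequently every linearized frozen solution $(\hat y,\hat P)$ conserves

$$
\hat P_{-1}+\hat P_0\qquad\text{and}\qquad \Omega_0\hat y_0+J_{-1}\hat P_{-1}+J_0\hat P_0. \tag{18}
$$

This remains true at $h=0$ by continuity. Up to $O(\delta^{1/2})$, the coefficients $(\Omega_0,J_{-1},J_0)$ equal $(0,\lambda,0)$ at $\tau=-\bar\theta$ and $(0,0,\lambda)$ at $\tau=\bar\theta$.

### B. Existence

The reflection $(RZ)_n=(y_{-n},P_{-1-n})$ reverses time in (14), and so does $SR$. Suppose that $RZ(0)=Z(0)$ and $SRZ(\theta)=Z(\theta)$. Then the solution extends to all times, and

$$
Z(\tau+2\theta)=SRZ(-\tau)=SZ(\tau).
$$

It is therefore a travelling wave.

We take as unknowns $\theta$ and the components $(y_n,P_n)_{n\ge0}$ of an $R$-symmetric state $Z(0)\in Y$. The equations are

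$$
\sum_nP_n(0)=1,\qquad P_n(\theta)-P_{-n}(\theta)=0,\qquad y_n(\theta)-y_{1-n}(\theta)=0\quad(n\ge1). \tag{19}
$$

Write them as $\mathcal G=0$, measuring sequences with the weight of $Y$. By (16), (17) and Lemma 2, $\mathcal G(\bar Z(0),\bar\theta)=\tilde O(\delta^{1/2})$.

On the ball of radius $\delta^{2/5}$ about this point, $\mathrm d\mathcal G=\mathcal L+\tilde O(\delta^{2/5})$. Here $\mathcal L$ is obtained by replacing the variation of $Z(\theta)$ with

$$
\bar\Phi(\bar\theta,0)\hat Z+\hat\theta\lambda(e_1-e_0).
$$

The operator $\mathcal L$ is triangular. For any right-hand side its equations can be solved in the following order.

1. The $P$-equations with $n\ge2$ prescribe $\hat P_n-\hat P_{n-1}$. Summing from $+\infty$, which is a bounded operation in the weighted space, determines $\hat P_n$ for $n\ge1$.
2. The first equation in (19) determines $\hat P_0$.
3. The $P$-equation with $n=1$ contains one new unknown, $\hat y_0$. By (18) its coefficient is $\Omega_0(0)/\lambda+\tilde O(\delta^{1/2})$. This is bounded away from zero, because $\Omega_0(0)=\mu b(0)(g+C/m)=b(0)E/m$.
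4. The $y$-equations with $n\ge3$ prescribe $\hat y_n-\hat y_{n-1}$ in terms of known quantities. They determine $\hat y_n$ for $n\ge2$.
5. The $y$-equation with $n=2$ determines $\hat y_1$, whose coefficient is $-1$.
6. The $y$-equation with $n=1$ determines $\hat\theta$, whose coefficient is $2\lambda$.

All off-diagonal blocks are $\tilde O(1)$, so $\|\mathcal L^{-1}\|=\tilde O(1)$. For small $\delta_0$, the map $\mathrm{id}-\mathcal L^{-1}\mathcal G$ is thus a contraction of the ball into itself.

Hence (19) has exactly one solution in the ball, at distance $\tilde O(\delta^{1/2})$ from the centre. By the implicit function theorem it is smooth in $(h,\delta)$ and extends to a neighbourhood of every parameter point. Its speed in the original time is $c_h=h/\theta$, so $4Cs/c_h=2\lambda\theta$. Part (a) of Theorem 1 now follows from (17) and Lemma 2.

### C. Spectrum

By Lemma 2, $M=S^{-1}\bar\Phi(\bar\theta,-\bar\theta)+\tilde O(\delta^{1/2})$. Up to errors of the same size, $\bar\Phi(\bar\theta,-\bar\theta)$ acts as follows.

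- By (18), it exchanges $\hat P_{-1}$ and $\hat P_0$, whatever the initial $\hat y$. It preserves every other $\hat P_n$.
- It fixes $e_n$ for $n\ne0$.
- It maps $\bar Z'(-\bar\theta)$ to $\bar Z'(\bar\theta)$, and hence $e_0-e_{-1}$ to $e_1-e_0$.

In the splitting $(y,P)$ we therefore have

$$
M=\bar M+\tilde O(\delta^{1/2}),\qquad \bar M=\begin{pmatrix}M_y&\tilde O(1)\\0&M_P\end{pmatrix},
$$

where

$$
M_ye_n=e_{n-1}\quad(n\ne0),\qquad M_y(e_0-e_{-1})=e_0-e_{-1},
$$

$$
(M_P\hat P)_{-1}=\hat P_{-1},\qquad (M_P\hat P)_{-2}=\hat P_0,\qquad (M_P\hat P)_n=\hat P_{n+1}\quad(n\ne-1,-2).
$$

The two diagonal blocks do not depend on $h$ or $\delta$, and each has a fixed vector. Modulo that vector each is a left shift: for $M_y$ the sites $0$ and $-1$ are identified, and for $M_P$ the site $-1$ is deleted. After relabelling, the weight is equivalent to $e^{an}$, so these shifts have spectral radius $e^{-a}$.

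Thus $\bar M$ has the eigenvalue $1$ with algebraic multiplicity two, and the rest of its spectrum lies in $|z|\le e^{-a}$. Its resolvent is $\tilde O(1)$ on the set

$$
|z|\ge e^{-a/2},\qquad |z-1|\ge\tfrac12(1-e^{-a/2}).
$$

For small $\delta_0$, a Neumann series shows that no operator on the segment from $\bar M$ to $M$ has spectrum in this set. The Riesz projection around $1$ therefore keeps rank two. For $h>0$, Lemma 1 gives (S).

## IV. Continuation to the Toda solitons

If $0\notin I$, then $\delta\le\delta_0$ for all small $w$, and Theorem 1 is proved. Suppose now that $0\in I$, so that $\mu G>0$. It remains to treat $\delta_0\le\delta\le\eta^{-2}$, where $h^2\le|w|/\delta_0$ is small.

At $h=0$, system (14) is the Toda lattice

$$
y_n'=(P_{n-1}-P_n)\cos k,\qquad P_n'=|G|\delta(e^{y_n}-e^{y_{n+1}}). \tag{20}
$$

Its sound speed is $\beta_s=(|G|\delta\cos k)^{1/2}$. Its solitons have speed $\beta=\beta_s\sinh\kappa/\kappa$, and

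$$
\sum_nP_n=2\sinh\kappa\,(|G|\delta/\cos k)^{1/2}.
$$

This sum has a nonzero derivative with respect to $\beta$. It equals $1$ at the value of $\kappa$ defined in Section II. For that value, $\beta=\cos k/(2\kappa)$ and

$$
e^{y_n}=1+\frac{\sinh^2\kappa}{\cosh^2\kappa(n-\beta\tau)},\qquad P_n=\frac{\tanh\kappa(n+1-\beta\tau)-\tanh\kappa(n-\beta\tau)}2. \tag{21}
$$

We use the following theorem of Mizumachi and Pego [8], which is restated in Section 2 of [9].

> *Linearize the Toda lattice about any soliton, and let $0<a<2\kappa$. The vectors of $X_+$ that are symplectically orthogonal to the time and speed derivatives of the soliton form a closed complement to those two derivatives. The linearized flow preserves this orthogonality. On the complement it decays exponentially in the operator norm associated with the moving weight $e^{a(n-\beta\tau)}$.*

In our terms, every Toda soliton satisfies (S). Its period varies with its speed, so (13) also shows that $\ker(M-1)$ is spanned by $Z'$.

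Seek waves $y_n=\mathsf y(n-\beta\tau)$, $P_n=\mathsf P(n+\frac12-\beta\tau)$. We take the profiles even and continuous, with finite norm $\sup e^{3a|x|}|\cdot|$. The profiles $\mathsf J$ and $\mathsf\Omega$ of $J_n$ and $\Omega_n$ are then even too. With $(\mathcal A\varphi)(x)=\int_{x-1/2}^{x+1/2}\varphi$, system (14) is equivalent to

$$
\beta\mathsf y=\mathcal A(\mathsf J-\mathsf J(\infty)),\qquad \beta\mathsf P=\mathcal A(\mathsf\Omega-\mathsf\Omega(\infty)). \tag{22}
$$

This equation is smooth in the profiles and in $(h,\delta,\beta)$. Its linearization at (21) is

$$
\begin{pmatrix}\beta&-\cos k\,\mathcal A\\-|G|\delta\,\mathcal Ae^{\mathsf y}&\beta\end{pmatrix}.
$$

If $e^{\mathsf y}$ is replaced by $1$, this operator is invertible, because $\beta_s\|\mathcal A\|\le\beta_se^{3a/2}<\beta$ by (12). The operator $\mathcal A(e^{\mathsf y}-1)$ gains a derivative and additional decay, so it is compact. The linearization is therefore Fredholm of index zero.

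An element of its kernel gives a solution of the linearized Toda lattice that is fixed by $M$. This solution is a multiple of $Z'$. The profiles of $Z'$ are odd, so the element is zero. The linearization is thus invertible.

The implicit function theorem now solves (22), and the condition $\sum P_n=1$ determines $\beta$. By compactness and local uniqueness we obtain a smooth family for $\delta\in[\delta_0/4,\eta^{-2}]$ and all sufficiently small $h$. Its monodromy operator is norm-continuous in the parameters. The spectral splitting at $h=0$ therefore persists, and Lemma 1 gives (S).

It remains to match the two constructions. At $h=0$, formulas (15) and (17) give

$$
\bar y_0(0)=\ln\sinh^2\kappa,\quad \bar y_{\pm1}(0)=\ln2,\quad \bar P_0(0)=\bar P_{-1}(0)=\tfrac12,\quad \bar\theta=\frac{\ln(2\sinh\kappa)}{\cos k}.
$$

For small $\delta$ these data differ by $O(\delta)$ in $Y\times\mathbb R$ from those of (21), whose half-period is $\kappa/\cos k$. By uniqueness, the wave of Section III at $h=0$ is the Toda soliton.

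For $\delta\in[\delta_0/4,\delta_0]$ and small $h$, the solution of (22) satisfies (19) and, by continuity, lies in the same uniqueness ball. The two families therefore form one smooth branch. Smoothness at $h=0$ gives (10), and Theorem 1 is proved. ∎

When $\mu G>0$, formula (9) shows that $c_h/c_s\to\infty$ as $\delta\to0$. Combining this with (10) and (12), and choosing first $\delta_0$ and then $w_0$ small, we have along the whole branch

$$
c_h\ge(1+4\nu)c_s. \tag{23}
$$

## V. Nonlinear stability

Assume $\mu G>0$. Following Mizumachi [9], we split the perturbation into a small free solution and a remainder in $X_+$. We adjust the parameters of the wave once per lattice step.

### A. Small solutions fall behind the pulse

Let $\psi(x)=1+\tanh ax$ and $\mathcal I(V,x)=\sum_n\psi(n-x)\mathcal E_n(V)$.

**Lemma 3.** *If $w_0$ is small, $H(V)$ is comparable to $\|V\|^2$ near $V=0$. Small solutions of (7) are therefore global and stay small. If $\dot x\ge(1+\nu)c_s$, they satisfy*

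$$
\frac d{dt}\mathcal I(V(t),x(t))\le-K^{-1}\sum_ne^{-2a|n-x(t)|}|V_n(t)|^2. \tag{24}
$$

*The constants may depend on $w$.*

*Proof.* Put $\tilde y=(wG)^{1/2}y$, $\tilde p=(\cos k)^{1/2}p$ and $\gamma=|w|^{1/2}+\|V\|$. Direct differentiation shows that, in these variables, the Hessian of $\mathcal E_n$ differs by $O(\gamma)$ from that of

$$
\tfrac14(\tilde y_n^2+\tilde y_{n+1}^2)+\tfrac12\tilde p_n^2.
$$

The constant in $O(\gamma)$ is independent of $w$. This proves the first assertion.

From (7), $\dot{\mathcal E}_n=\Sigma_{n-1}-\Sigma_n$, with the flux

$$
\begin{aligned}
\Sigma_n&=2(\partial_1\mathcal E_{n+1}\,\partial_3\mathcal E_n+\partial_2\mathcal E_n\,\partial_3\mathcal E_{n+1})\\
&=c_s\big[\tfrac12\tilde y_{n+1}(\tilde p_n+\tilde p_{n+1})+O(\gamma)(\mathcal E_n+\mathcal E_{n+1})\big].
\end{aligned}
$$

Since $|(\ln\psi')'|\le2a$, the difference $\psi(n+1-x)-\psi(n-x)$ is at most $e^{2a}$ times either $\psi'(n-x)$ or $\psi'(n+1-x)$. Use the first bound for the term containing $\tilde p_n$ and the second for the term containing $\tilde p_{n+1}$. With $2|\tilde y\tilde p|\le\tilde y^2+\tilde p^2$, summation by parts gives

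$$
\frac{d\mathcal I}{dt}\le\big[-\dot x+c_se^{2a}(1+O(\gamma))\big]\sum_n\psi'(n-x)\mathcal E_n.
$$

For small $\gamma$ the bracket is at most $-\nu c_s/2$ by (12), which proves (24). ∎

### B. Modulation of the wave

From now on $w$ and $h_*$ are fixed, and constants may depend on them. A star denotes evaluation at $h_*$.

Let $\ell_h=\mathrm dH(U_h)$. Its coefficients and their $h$-derivatives are $O(e^{-2a|n|})$. Conservation of energy gives $\ell_hM=\ell_h$ and $\ell_h\dot U_h=0$. The first identity makes $\ell_h$ vanish on the stable spectral subspace of $M$. Since $\ell_h\ne0$, property (S) forces $\ell_h\partial_hU_h\ne0$.

Choose a coordinate functional $\ell^0$ with $\ell^0\dot U_*\ne0$. The matrix of $(\ell^0,\ell_*)$ on the pair $(\dot U_*,\partial_hU_*)$ is then triangular and invertible.

Let $h$ be near $h_*$ and $U$ near $U_h$ in $\ell^2$. By the implicit function theorem there are unique small $\sigma$ and $\tilde h-h$ such that $v=\Psi_\sigma(U)-U_{\tilde h}$ satisfies $\ell^0v=\ell_{\tilde h}v=0$. Both functionals are bounded on $X_-$, so

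$$
|\sigma|+|\tilde h-h|\le K\|U-U_h\|_-.
$$

After a lattice shift and a bounded time shift we may assume $x_0=0$. Apply this construction to the initial state, and again after each period. It produces times $t_j$, parameters $h_j$ and perturbations $v^j$ with

$$
S^{-j}U(t_j)=U_{h_j}+v^j,\qquad \ell^0v^j=\ell_{h_j}v^j=0,\qquad t_{j+1}-t_j=T_{h_j}+\sigma_j. \tag{25}
$$

Initially $|h_0-h_*|+\|v^0\|\le Kd$.

Suppose that $|h_j-h_*|+\|v^j\|\le d_1$ for $j<N$, where $d_1$ is small and fixed. The constants below do not depend on $N$ or $d_1$. Gronwall's inequality gives

$$
\|v^{j+1}\|\le K\|v^j\|,\qquad |\sigma_j|+|h_{j+1}-h_j|+\|v^{j+1}\|_-\le K\|v^j\|_-. \tag{26}
$$

Next expand the flow:

$$
v^{j+1}=M_{h_j}v^j+\sigma_j\dot U_{h_j}-(h_{j+1}-h_j)\partial_hU_{h_j}+\mathcal R^j.
$$

In the norm $\sum_ne^{-2a|n|}|\cdot|$, the linearized flow is bounded and local quadratic expressions in $v$ are $O(\|v\|_-^2)$. By Duhamel's formula and (26), $\mathcal R^j=O(\|v^j\|_-^2)$ in this norm.

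Apply $\ell_{h_j}$ to the expansion. The first two terms on the right vanish. The left side equals $(\ell_{h_j}-\ell_{h_{j+1}})v^{j+1}=O(\|v^j\|_-^2)$. Thus

$$
|h_{j+1}-h_j|\le K\|v^j\|_-^2. \tag{27}
$$

### C. Local decay and orbital stability

Let $V(t)=\Psi_{t-t_0}(v^0)$, $V^j=S^{-j}V(t_j)$ and $z^j=v^j-V^j$, so that $z^0=0$. Let $x(t)$ be piecewise linear with $x(t_j)=j$.

By (23), Lemma 3 applies to $V$ with this $x$. The local norms of $V$ at different times within one step are comparable, by Gronwall's inequality. Integrating (24) therefore gives

$$
\sum_{j\le N}\|V^j\|_-^2\le Kd^2. \tag{28}
$$

Write $\mathcal F=S^{-1}\Psi_{t_{j+1}-t_j}$. Then

$$
\begin{aligned}
z^{j+1}={}&\big[\mathcal F(U_{h_j}+V^j+z^j)-\mathcal F(U_{h_j}+V^j)\big]\\
&+\big[\mathcal F(U_{h_j}+V^j)-\mathcal F(U_{h_j})-\mathcal F(V^j)\big]+\big[\mathcal F(U_{h_j})-U_{h_{j+1}}\big].
\end{aligned}
$$

We estimate the three brackets in $X_+$. The linearized flow on $X_+$ is Lipschitz in the time and in the base point, measured in $\ell^2$. The first bracket is therefore $M_*z^j+O(d_1\|z^j\|_+)$.

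For the second bracket, note that $F$ is local and $F(0)=0$. If $U$ is the wave at any time during one step, then

$$
|F_n(U+V)-F_n(U)-F_n(V)|\le Ke^{-2a|n|}\max_{|l-n|\le2}|V_l|. \tag{29}
$$

The $X_+$ norm of this expression is at most $K\|V\|_-$. By Gronwall's inequality the second bracket is $O(\|V^j\|_-)$.

By (26), the third bracket is a linear combination of $\dot U_*$ and $\partial_hU_*$, up to $O(d_1\|v^j\|_-)$. In particular, every $z^j$ belongs to $X_+$.

Let $\Pi$ be the stable spectral projection of $M_*$. By (S), its range has an equivalent norm $|\cdot|$ in which $M_*$ has norm $r_0<1$. The invertible matrix of Section V B gives

$$
\|z\|_+\le K(|\Pi z|+|\ell^0z|+|\ell_*z|).
$$

By (25), $|\ell^0z^j|+|\ell_*z^j|\le K(\|V^j\|_-+d_1\|v^j\|_-)$. Also $\|v^j\|_-\le\|V^j\|_-+\|z^j\|_+$. For small $d_1$ these estimates yield

$$
\|z^j\|_+\le K(|\Pi z^j|+\|V^j\|_-),\qquad |\Pi z^{j+1}|\le\frac{1+r_0}{2}|\Pi z^j|+K\|V^j\|_-.
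$$

Young's convolution inequality, (28) and (27) now give

$$
\sum_{j\le N}\|v^j\|_-^2+\sum_{j<N}|h_{j+1}-h_j|\le Kd^2. \tag{30}
$$

To control the full norm, observe that the Hessians of $H$ at $U_h+v$ and at $v$ have entries differing by $O(e^{-2a|n|})$. Hence

$$
H(U_h+v)=H(U_h)+\ell_hv+H(v)+O(\|v\|_-^2).
$$

Conservation of $H$, together with (25) and (30), gives $H(v^j)\le Kd^2$. By Lemma 3 and (30),

$$
|h_j-h_*|+\|v^j\|\le Kd\qquad(j\le N).
$$

If $Kd<d_1$, induction extends all these estimates to every $j$. The solution is therefore global. By (30) and (26), $h_j$ converges to some $h_+$ and $\sigma_j\to0$. This gives $x(t)/t\to c_{h_+}$. Gronwall's inequality within each step gives the first line of (11).

### D. Convergence

For $t_j\le t<t_{j+1}$ put

$$
v(t)=U(t)-S^j\Psi_{t-t_j}(U_{h_j}).
$$

This function satisfies $\dot v=F(v)$ up to a forcing term of the form (29), centred at site $j$. By (26), its jump at $t_{j+1}$ is $O(e^{-2a|n-j|}\|v^j\|_-)$.

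Let $X(t)=X_0+(1+\nu)c_st$. During one step, the forcing and the jump change $\mathcal I(v,X)$ by at most $K\|v^j\|_-^2$, uniformly in $X_0$. The remaining contribution is nonpositive by the computation in Lemma 3. Therefore

$$
\sup_{t\ge t_N}\mathcal I(v(t),X(t))\le\mathcal I(v(t_N),X(t_N))+K\sum_{j\ge N}\|v^j\|_-^2.
$$

The right side becomes arbitrarily small if we take first $N$ and then $X_0$ large. By (23), $\bar ct\ge X(t)$ for large $t$. Hence $\|v(t)\|_{\ell^2(n\ge\bar ct)}\to0$.

Finally, $S^j\Psi_{t-t_j}(U_{h_j})-\mathcal U_{h_+}(\cdot-x(t))$ tends to zero in $\ell^2$, because $h_j\to h_+$ and $\sigma_j\to0$. Theorem 2 is proved. ∎

## VI. Conclusion

Near the singular level, equation (1) carries a branch of exact travelling pulses that runs from the Toda solitons to finite amplitude. For the two backgrounds considered in [2], the theorems give the following. Each listed jump $h$ is attained for all sufficiently small $|w|$, with $w>0$ for dark pulses and $w<0$ for bright ones.

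| Background | Deformation | Pulse | Size of the phase jump | Stability |
|---|---|---|---|---|
| in phase | $0<\epsilon\le1$ | dark | $0<h<\pi$ | asymptotically stable |
| out of phase | $\epsilon<1/2$ | bright | $0<h<\pi$ | asymptotically stable |
| out of phase | $\epsilon>1/2$ | dark | $0<h<\arccos(\epsilon^{-1}-2)$ | asymptotically stable |
| out of phase | $\epsilon=1/2$ | dark | $0<h<\pi/2$ | not decided here |
| out of phase | $\epsilon=1/2$ | bright | $0<h<\pi$ | not decided here |

The first three rows prove the stable propagation predicted in [2] and extend it beyond small amplitude. The last two show that the spreading reported at $\epsilon=1/2$ does not exclude finite-amplitude pulses.

The finite-amplitude pulses differ qualitatively from Toda solitons. On the in-phase background their speed is $c_h\sim2\sin h/|\ln w|$, which is not monotone in $h$. Their limiting central intensity $\epsilon|q|^2=m^2$ satisfies $g(1-m^2)=2C(m-C)\le m^2/2$. For $\epsilon<1$ its least value along the branch is therefore $2(1-\epsilon)/(2-\epsilon)$, so the deformation limits the depth of these pulses. The stable out-of-phase dark pulses, by contrast, come arbitrarily close to black.

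We have not computed the threshold $w_0$. The results do not cover jumps $h\ll|w|^{1/2}$ or the KdV regime far from the singular level.
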